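\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}
\title{{\bf Quantum entanglement with seventeen strings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the macroscopic strings with which Aerts and Sassoli de Bianchi violated the Bell-CHSH inequalities while obeying the marginal laws. Such a string acts as a Popescu-Rohrlich box. We show that seventeen strings, together with shared randomness, reproduce exactly the probabilities of all two-outcome local measurements on any state of two qubits. The best previous bound depended on the state and diverged for weak entanglement. We also prove that a single string fails for every partially entangled pure state, which answers a question of Gisin. Finally, we show that two strings suffice for the states $\cos\theta|00\rangle+\sin\theta|11\rangle$ with $0<\cos2\theta\leq1/12$, whose cost is thereby determined exactly.
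\end{abstract}

\section{Introduction}

Since the work of \citet{Bell}, it has been known that instructions agreed upon in advance cannot account for the correlations of entangled systems. It was later observed that ordinary objects can also violate Bell's inequalities, when they connect the two laboratories and the measurements themselves create the correlations \citep{A82,A91}. \citet{AS} developed this idea through four variants of a model made of breakable strings. Their last variant obeys the marginal laws and gives the CHSH expression any value between $2$ and $4$. This matches one number predicted by quantum mechanics, with two settings on each side. Here we ask for all the probabilities of an entangled state, for all settings, and we count the strings that are needed.

The question has a history, because the third of those variants, which builds on \citet{SA}, realizes the box of \citet{PR}, or PR box. One box simulates a maximally entangled pair of qubits \citep{CGMP}. For the state
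\begin{equation}
|\psi_\theta\rangle=\cos\theta\,|00\rangle+\sin\theta\,|11\rangle,\qquad 0<\theta<\pi/4,
\label{state}
\end{equation}
\citet{BGS} found, partly by numerical means, that one box is insufficient when $\theta\lesssim\pi/7.8$. \citet{Gisin} asked whether this is so for every $\theta$, whether two boxes suffice, and whether any finite no-signaling resource does. \citet{BGPS} gave a simulation with four PR boxes and a further box that compares two real numbers. Recently \citet{TWB} settled the question of finiteness, by showing that
\begin{equation}
4\big\lceil\sqrt2\,\pi\cot^2\theta\big\rceil^2
\label{twb}
\end{equation}
PR boxes suffice. This number is at least $100$, and it grows like $\theta^{-4}$ as $\theta\to0$.

In this article we replace (\ref{twb}) by $17$, for all states. We also exclude one box for the whole family (\ref{state}), and we obtain the exact value, two, on an interval of $\theta$. To our knowledge, neither a state-independent bound nor an exact value for any of these states was previously available.

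We begin by fixing the rules. We then continue the list of variants, with one, two and seventeen strings, each prompted by an objection to the one before. The estimate on which the last variant rests is proved in Section~\ref{cells}.

\section{Strings and qubits}

In Variant 3 of \citet{AS}, Alice and Bob hold the two ends of a string, which we take to be white or black with equal probability. Each of them can either look at it (input $0$) or pull it (input $1$). Whoever looks records $0$ for white and $1$ for black. Whoever pulls records $0$ for a long white or a short black fragment, and $1$ otherwise. A string pulled from one end is collected whole. A string pulled from both ends breaks into a long and a short fragment, the long one going to either side with equal probability. Only the recorded bit counts as a result of the experiment. With inputs $x,y$ and recorded bits $\alpha,\beta$, one obtains Table~\ref{t1}.

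\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\alpha\beta=00$ & $01$ & $10$ & $11$\\ \hline
both pull & $0$ & $1/2$ & $1/2$ & $0$\\ \hline
at least one looks & $1/2$ & $0$ & $0$ & $1/2$\\ \hline
\end{tabular}
\caption{The probabilities of one string. Each bit is uniform and $\alpha\oplus\beta=xy$, which is the definition of a PR box.\label{t1}}
\end{table}

In a \emph{simulation}, Alice and Bob know the state, and they share some independent strings and a random variable $\lambda$ that is independent of their settings. Each receives a setting and must give an outcome in every run. They may use private randomness, but may not communicate. We write $N(\theta)$ for the least number of strings with which they can reproduce exactly all local projective measurements on $|\psi_\theta\rangle$, with $N(0)=0$ and $N(\pi/4)=1$ at the endpoints.

We will use two descriptions of these measurements. Put $c=\cos2\theta$ and $s=\sin2\theta$. For Bloch vectors $\ba,\bb$ and outcomes $A,B=\pm1$,
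\begin{equation}
\langle A\rangle=ca_3,\qquad\langle B\rangle=cb_3,\qquad\langle AB\rangle=\ba'\cdot\bb,\qquad\ba'=(sa_1,-sa_2,a_3).
\label{bloch}
\end{equation}
Alternatively, put $\varepsilon=\tan\theta$. Let Alice's outcomes $0$ and $1$ correspond to the vectors $|0\rangle+z|1\rangle$ and $|1\rangle-\bar z|0\rangle$, and Bob's to the same vectors with $\bar w$ in place of $z$. Up to exchanging the outcomes, every measurement is of this form with $|z|,|w|\leq1$. Writing $D=(1+\varepsilon^2)(1+|z|^2)(1+|w|^2)$, the Born rule gives
\begin{equation}
P^{10}=\frac{|z-\varepsilon w|^2}{D},\qquad P^{01}=\frac{|w-\varepsilon z|^2}{D},\qquad P^{11}=\frac{|z\bar w+\varepsilon|^2}{D}.
\label{born}
\end{equation}
The outcome $1$ has probability $p(z)$ for Alice and $p(w)$ for Bob, where
\begin{equation}
p(z)=\frac{|z|^2+\varepsilon^2}{(1+\varepsilon^2)(1+|z|^2)}\leq\frac12
\end{equation}
is increasing in $|z|$. We will prove the following.

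\begin{theorem}
{\rm(i)} $N(\theta)\geq2$ for every $0<\theta<\pi/4$.

\noindent{\rm(ii)} $N(\theta)=2$ whenever $0<\cos2\theta\leq1/12$.

\noindent{\rm(iii)} $N(\theta)\leq17$ for every $\theta$. Seventeen strings also simulate all two-outcome local measurements, projective or not, on any mixed state of two qubits.

\noindent In {\rm(ii)} and {\rm(iii)} all the strings are operated at the same time.
\end{theorem}

\section{A string model}

\subsection{Variant 5: a single string}

We first show that one string cannot suffice when $0<\varepsilon<1$. We use the ladder of \citet{Hardy} and \citet{Boschi}, with which \citet{PBG} showed that the nonlocal part of these correlations has uniform marginals. The new step is to arrange ladders around a circle and follow a winding number along them.

Suppose that a simulation exists. Take even integers $n,L\geq2$ and put $\zeta=e^{2\pi i/n}$. For $0\leq k\leq L$ and $j\in\mathbb Z_n$, let the node $(k,j)$ be the setting $\varepsilon^k\zeta^j$, which belongs to Alice if $k$ is even and to Bob if $k$ is odd. Let $O$ be Bob's setting $0$. The nodes $(0,j)$ and $(0,j+n/2)$ describe the same measurement with exchanged outcomes. We may therefore assume that Alice treats them identically, except that she reverses her answer.

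We link $(k+1,j)$ to both $(k,j)$ and $(k,j+1)$, and we link every $(L,j)$ to $O$. On a link between levels $k+1$ and $k$, we call \emph{forbidden} the event of an outcome $1$ at level $k+1$ together with an outcome $0$ at level $k$. By (\ref{born}), its probability is $0$ for the first kind of link and at most $\varepsilon^{2k+2}|1-\zeta|^2$ for the second. On a link to $O$, the forbidden event is that the outcomes differ, and its probability is at most $\varepsilon^{2L}$. The sum of all these probabilities is at most
\begin{equation}
\eta=\frac{4\pi^2\varepsilon^2}{n(1-\varepsilon^2)}+n\varepsilon^{2L}.
\end{equation}
Choosing first $n$ and then $L$ large, we obtain $2\eta<\sin^2\theta$.

We absorb all private randomness into $\lambda$. Given $\lambda$, each node has a fixed input, and its outcome is a function of the recorded bit, so all conditional probabilities are multiples of $1/2$. The values of $\lambda$ that allow some forbidden event thus have probability at most $2\eta$. The values that allow the outcome $1$ at $O$ have probability at least $p(0)=\sin^2\theta$. Hence we can fix a $\lambda$ that allows the outcome $1$ at $O$ and allows no forbidden event.

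For this $\lambda$, let $q$ denote the probability of the outcome $1$ at a node. It does not depend on the other party's setting, and
\[
q(0,j)\geq q(1,j)\geq\dots\geq q(L,j)=q(O)\geq\tfrac12 .
\]
Since $q(0,j)+q(0,j+n/2)=1$, all these numbers equal $1/2$. It follows that linked nodes always give equal outcomes. It also follows that each outcome is the recorded bit plus a fixed bit $f$, which depends on the node.

We now give each node a label $\ell\in\mathbb Z_8$. It is $4f+2x$ for Alice and $4f+1-2y$ for Bob, where $x$ or $y$ is the input at that node. From $\alpha\oplus\beta=xy$, a node of Alice and a node of Bob give equal outcomes exactly when their labels differ by $\pm1$. Two consecutive nodes of a level are linked to a common node, so we can define the integer
\begin{equation}
W_k=\sum_{j\in\mathbb Z_n}\big[\ell(k,j+1)-\ell(k,j)\big],
\end{equation}
where each difference is represented in $\{-2,0,2\}$.

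Consider the closed path $(k,0),(k+1,0),(k,1),(k+1,1),\dots$, along which the label moves by steps of $\pm1$. The two ways of grouping these steps in consecutive pairs give $W_k=W_{k+1}$. At level $L$ all labels lie in $\{\ell(O)-1,\ell(O)+1\}$, so $W_L=0$. At level $0$ we have $\ell(0,j+n/2)=\ell(0,j)+4$. The first $n/2$ terms of $W_0$ therefore add up to $4$ modulo $8$, and the remaining terms repeat them. Thus $W_0\equiv8$ modulo $16$, which contradicts $W_0=W_L=0$. This proves part (i).

\medskip\noindent{\bf Objection 1} [from a skeptical reader]. So your model fails as soon as the state departs from maximal entanglement. Why should a few more strings help? They accept only finitely many inputs, while I can choose among a continuum of settings.

\subsection{Explanation of the role of the strings}

To address Objection 1, we let $\lambda$ determine a finite \emph{menu} of functions of Bob's setting $b$. Alice chooses one of them, and the strings evaluate it without revealing her choice. The evaluation is standard \citep{vD,BP,KKLR}.

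\begin{lemma}\label{rank}
Suppose that a menu of $\{0,1\}$-valued functions lies in the span, modulo $2$, of $1,g_1,\dots,g_N$, with $N\geq1$. Whichever function $g$ Alice chooses, $N$ strings give her and Bob two uniform bits whose sum modulo $2$ is $g(b)$.
\end{lemma}

\begin{proof}
Write $g=x_0\oplus\bigoplus_ix_ig_i$. On string $i$, Alice uses the input $x_i$ and Bob the input $g_i(b)$. Their bits are $x_0\oplus\bigoplus_i\alpha_i$ and $\bigoplus_i\beta_i$.
\end{proof}

It remains to decide which averages Alice can obtain by her choice. Exact selection from a finite shared list is the method of \citet{TWB}. We use the following criterion, of the type studied by \citet{Strassen} and \citet{Artstein}. A \emph{test} is a functional $\Gamma(g)=\sum_j\gamma_jg(b_j)$ with finitely many terms and real coefficients.

\begin{lemma}\label{select}
Let $g_1,\dots,g_M$ be uniformly bounded real functions depending on $\lambda$, and let $H$ be a fixed function. If
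$\Gamma(H)\leq\E\max_i\Gamma(g_i)$
for every test, then there are probabilities $k_i(\lambda)$ such that $\E\sum_ik_ig_i(b)=H(b)$ for every $b$.
\end{lemma}

\begin{proof}
The rules $k=(k_1,\dots,k_M)$ form a convex, weakly compact subset of $L^2$. For finitely many points $b_j$, the vectors $(\E\sum_ik_ig_i(b_j))_j$ form a compact convex set, whose support function is $\E\max_i\Gamma(g_i)$. By hypothesis this set contains $(H(b_j))_j$. Each condition $\E\sum_ik_ig_i(b)=H(b)$ is weakly closed and any finitely many are compatible, so all of them are.
\end{proof}

In the two variants below, Alice's final rule can also be taken jointly Borel in $\lambda$ and in her setting. There the menu depends only on $\lambda$. At any given setting of Bob, except possibly $w=0$, its functions are almost surely locally constant and the target $H$ is continuous. It is therefore enough to impose the conditions at countably many points $b_j$. The minimizer of
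\[
\|k\|^2+n\sum_{j\leq n}\Big(\E\sum_ik_ig_i(b_j)-H(b_j)\Big)^2
\]
depends continuously on the numbers $H(b_j)$, and as $n\to\infty$ it converges in $L^2$ to the valid rule of least norm. That rule is thus a Borel map from Alice's settings to a separable $L^2$ space, and has a jointly Borel version.

Finally, let $\sigma$ be the uniform probability measure on the unit sphere. For a unit vector $\bb$, the projection $\bb\cdot\bn$ is uniform on $[-1,1]$, and by symmetry about $\bb$ we have, for every vector $\mathbf v$,
\begin{equation}
2\int(\mathbf v\cdot\bn)\sgn(\bb\cdot\bn)\,d\sigma(\bn)=\mathbf v\cdot\bb .
\label{ks}
\end{equation}

\subsection{Variant 6: two strings}

We start from the decomposition of \citet{RQ}, also used by \citet{TWB}, which we recall for completeness. Let $\be=(0,0,1)$ and
\begin{equation}
\chi(\bn)=\frac{|(\ba'+c\be)\cdot\bn|-|(\ba'-c\be)\cdot\bn|}{2cn_3},\qquad
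\rho(\bn)=\frac{2\,(|\ba'\cdot\bn|-c|n_3|)_+}{1-c}.
\end{equation}
The function $\chi$ is odd, $|\chi|\leq1$, and
\begin{equation}
\ba'\cdot\bn=c|n_3|\chi(\bn)+\tfrac12(1-c)\rho(\bn)\sgn(\ba'\cdot\bn).
\label{split}
\end{equation}
Also $(1-c)\rho=|(\ba'+c\be)\cdot\bn|+|(\ba'-c\be)\cdot\bn|-2c|n_3|$. Since $|\ba'\pm c\be|=1\pm ca_3$, the function $\rho$ is a probability density with respect to $\sigma$.

With probability $c$, Alice and Bob ignore the strings. They share a vector $\bn$ of density $4(n_3)_+$. Alice gives an outcome of mean $\chi(\bn)$, and Bob gives $\sgn(\bb\cdot\bn)$. The averages of these outcomes are $a_3$ and $b_3$. By (\ref{ks}) and (\ref{split}), they recover (\ref{bloch}) provided that, in the remaining runs, they produce uniform outcomes with correlation
\begin{equation}
C(\bb)=\int\rho(\bn)\sgn(\ba'\cdot\bn)\sgn(\bb\cdot\bn)\,d\sigma(\bn).
\end{equation}

Our menu for this task consists of the six functions $\pm\sgn(\bb\cdot\bn_i)$, for three shared directions $\bn_1,\bn_2,\bn_3$. Written as bits $g_i$ and $1\oplus g_i$, they cost two strings: Lemma~\ref{rank} evaluates $g\oplus g_3$, which is in the span of $1$, $g_1\oplus g_3$ and $g_2\oplus g_3$, and Bob then adds $g_3(\bb)$ himself.

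For a test $\Gamma$, put $F(\bn)=|\sum_j\gamma_j\sgn(\bb_j\cdot\bn)|$. Then $\Gamma(C)\leq\int\rho F\,d\sigma$, while the maximum of $\Gamma$ on the menu is $\max_iF(\bn_i)$. Integrating over the level sets of $F$, we see that Lemma~\ref{select} applies as soon as
\begin{equation}
\Pr(\bn_1,\bn_2,\bn_3\in Q)\leq\int_Q\rho\,d\sigma\qquad\text{for every Borel set }Q.
\label{hall}
\end{equation}

To obtain (\ref{hall}), we make the three directions repel each other. Put $d=|\det(\bn_1,\bn_2,\bn_3)|$, and let $\nu$ be the probability measure $\frac92d^2\sigma^{\otimes3}$. The shared directions are drawn from $\nu$ conditioned on $d\geq2/5$. By rotation invariance, each of them is uniform, both before and after conditioning. Under $\sigma^{\otimes3}$, we have $d=\xi\sqrt{1-\xi'^2}$ with $\xi,\xi'$ independent and uniform on $[0,1]$, so $d$ has density $\arccos d\leq\pi/2-d$. Consequently
\[
\nu(d<2/5)\leq\frac92\int_0^{2/5}t^2\Big(\frac\pi2-t\Big)dt<\frac18,
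\]
and the conditioned law is at most $\frac87\nu$.

Let $t=\sigma(Q)$. The positive matrix $T=\int_Q\bn\bn^{\mathsf T}d\sigma$ has trace $t$. Expanding the determinants and using the inequality of arithmetic and geometric means, we find
\begin{equation}
\nu(Q^3)=27\det T\leq t^3,\qquad
\nu(\bn_2,\bn_3\in Q\mid\bn_1)=9\det T^\perp\leq\tfrac94t^2,
\label{det}
\end{equation}
where $T^\perp$ is the compression of $T$ to the plane orthogonal to $\bn_1$.

Assume now $c\leq1/12$, so that $s>0.9965$ and $c/s<0.0837$. The variable $\tau=|\ba'\cdot\bn|/|\ba'|$ is uniform on $[0,1]$ under $\sigma$. Since $s\leq|\ba'|\leq1$ and $s\geq1-c$,
\begin{equation}
2(\tau-0.0837)_+\leq\frac{2(s\tau-c)_+}{1-c}\leq\rho\leq\frac{24}{11}\tau .
\label{rho}
\end{equation}
We distinguish three ranges of $t$.

Suppose first that $t\leq0.14$. The matrix $\sum_i\bn_i\bn_i^{\mathsf T}$ has trace $3$ and determinant $d^2$, so its least eigenvalue is at least $4d^2/9$. One of the three directions therefore has $\tau\geq2d/(3\sqrt3)>0.1539$. By (\ref{rho}), it lies in the set $R=\{\rho\geq0.152\}$. Using (\ref{det}),
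\[
\Pr(\bn_1,\bn_2,\bn_3\in Q)\leq\tfrac87\cdot3\cdot\tfrac94t^2\,\sigma(Q\cap R)\leq0.1512\,\sigma(Q\cap R)\leq\int_Q\rho\,d\sigma .
\]

Suppose next that $0.14\leq t\leq2/3$. The left side of (\ref{hall}) is at most $\frac87t^3$, and by (\ref{rho}) the right side is at least $(t-0.0837)^2$. The inequality $\sqrt{8/7}\,t^{3/2}\leq t-0.0837$ holds at both ends of this range, and hence throughout it by convexity.

Suppose finally that $t'=1-t\leq1/3$. Let $K$ be the number of directions outside $Q$, whose mean is $3t'$ under either law. By (\ref{det}), $\E_\nu(K-1)_+=3t'-1+\nu(Q^3)\leq3t'^2$. Therefore
\[
\Pr(K\geq1)=\E K-\E(K-1)_+\geq3t'-\tfrac{24}7t'^2\geq\tfrac{12}{11}(2t'-t'^2)\geq\int_{Q^c}\rho\,d\sigma,
\]
where the last step uses (\ref{rho}). Taking complements gives (\ref{hall}).

Two strings thus suffice for $0<c\leq1/12$. Together with Variant 5, this proves part (ii).

\medskip\noindent{\bf Objection 2}. These states are very close to being maximally entangled. The bound (\ref{twb}) diverges at the other end, where the marginals are strongly biased. I suspect that no fixed supply of strings can serve all states.

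\subsection{Variant 7: seventeen strings}

To address Objection 2, we use the description (\ref{born}) and produce the marginals in a different way. The idea is related to the correlated local flips of \citet{BGPS}.

Suppose that Alice and Bob can produce two uniform bits that differ with probability $H(z,w)$. Let them also share an independent number $\Lambda$, uniform on $[0,1/2]$. Alice announces her bit if $\Lambda\leq p(z)$, and $0$ otherwise. Bob does the same with $p(w)$. The marginals are then correct, and both announce $1$ with probability $(1-H)\min\{p(z),p(w)\}$. The simulation is therefore exact if
\[
H=1-\frac{P^{11}}{\min\{p(z),p(w)\}} .
\]
For $|z|\leq|w|$ this reads
\[
H=\frac{P^{10}}{p(z)}=\frac{|z-\varepsilon w|^2}{(|z|^2+\varepsilon^2)(1+|w|^2)},
\]
and for $|w|\leq|z|$ the roles of $z$ and $w$ are exchanged. Introduce the functions
\begin{equation}
U(r)=\arctan(r/\varepsilon),\qquad V(r)=\arctan r,
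\end{equation}
and the angles $u=U(\min\{|z|,|w|\})$, $v=V(\max\{|z|,|w|\})$ and $\Delta=\arg z-\arg w$, with $\arg0=0$. Expanding the squared modulus, we obtain in both cases
\begin{equation}
H=\cos^2\frac\Delta2\,\sin^2(u-v)+\sin^2\frac\Delta2\,\sin^2(u+v).
\label{H}
\end{equation}
The angles $u$ and $v$ depend on which of $|z|$ and $|w|$ is larger, and \citet{BGPS} used their additional box to make this comparison. We will avoid the comparison by treating the phase and the modulus of $w$ separately.

For the phase, we use the known protocol for maximal entanglement \citep{TB,CGMP,DLR}. Let $\hat z$ and $\hat w$ be the equatorial unit vectors with azimuths $\arg z$ and $\arg w$. Two independent uniform directions $\bn_1,\bn_2$ are shared, and define the bits $h_i(w)=\one[\bn_i\cdot\hat w<0]$. Alice picks the index $i$ for which $|\bn_i\cdot\hat z|$ is larger, and forms the function
\[
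h=h_i\oplus\one[\bn_i\cdot\hat z<0].
\]
The direction she picks has density $2|\bn\cdot\hat z|$. By (\ref{ks}), the mean of $(-1)^{h(w)}$ is $\cos\Delta$, so $\E h(w)=\sin^2(\Delta/2)$.

For the modulus, five more shared numbers $m_1,\dots,m_5\geq0$ are used, which we call \emph{marks}. They are independent of each other and of everything else, and their laws are given in Table~\ref{t2}. They cut $[0,1]$ into at most six intervals, which we call \emph{cells}. A mark belongs to the cell on its right.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}
\hline
marks & law\\ \hline
$m_1,\ m_2$ & $U(m)$ uniform on $[0,\pi/4]$\\ \hline
$m_3$ & $U(m)$ uniform on $[\pi/4,\pi/2)$\\ \hline
$m_4,\ m_5$ & $V(m)$ uniform on $[0,\pi/4]$\\ \hline
\end{tabular}
\caption{Variant 7: the five shared marks. Their laws depend on the state but not on the settings.\label{t2}}
\end{table}

\begin{lemma}\label{radial}
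Knowing $|z|$ and the marks, Alice can choose two unions of cells $S_-$ and $S_+$ such that $\Pr(|w|\in S_\pm)=\sin^2(u\pm v)$ for every $|w|\leq1$.
\end{lemma}

Granting this lemma, Alice chooses the function
\begin{equation}
g(w)=\big(1-h(w)\big)\one_{S_-}(|w|)+h(w)\one_{S_+}(|w|).
\end{equation}
Since $h$ is independent of $S_\pm$, equation (\ref{H}) gives $\E g(w)=H(z,w)$. Whatever $z$ is, $g$ lies in the span, modulo $2$, of the functions
\[
\one_J,\qquad\one_Jh_1,\qquad\one_Jh_2,
\]
where $J$ runs over the cells. This space has dimension at most $18$ and contains the constant $1$. By Lemma~\ref{rank}, seventeen strings produce the two bits we needed.

A mixed state is a mixture of pure states, one of which is drawn with the shared randomness and brought to Schmidt form. A two-outcome measurement on a qubit is a projective measurement followed by local classical noise. Part (iii) is therefore reduced to Lemma~\ref{radial}.

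\medskip\noindent{\bf Objection 3}. Everything now rests on five marks. The function $\sin^2(u-v)$ can have two zeros arbitrarily close to each other, with a bump in between, and you do not know in advance where they will be. Can so few marks reproduce it exactly?

\section{Choosing the cells}\label{cells}

To address Objection 3, we prove Lemma~\ref{radial}. We cut each target function at its zeros into parts that rise once and fall once, and we represent each part by a random interval. It is convenient to add two fixed marks, at $-1$ and $2$, which create no new cells.

\begin{lemma}\label{interval}
Let $\mu_L,\mu_R$ be measures of equal mass $m$, carried by sets $I_L,I_R$ with $I_L$ entirely to the left of $I_R$. Suppose that, for all Borel sets $A\subseteq I_L$ and $B\subseteq I_R$,
\begin{equation}
\Xi:=\mu_L(A)+\mu_R(B)-m\leq\Pr(\text{$A$ and $B$ both contain a mark}).
\label{cut}
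\end{equation}
Then Alice can choose either the empty set or an interval $[l,l')$, with marks $l\in I_L$ and $l'\in I_R$, that contains each $r$ with probability
$G(r)=\mu_L((-\infty,r])-\mu_R((-\infty,r])$.
\end{lemma}

\begin{proof}
For a test at the points $r_j$, put $F(l)=\sum_{j:\,r_j\geq l}\gamma_j$. Its value on the indicator of $[l,l')$ is $F(l)-F(l')$. Let $A_\tau=I_L\cap\{F>\tau\}$ and $B_\tau=I_R\cap\{F\leq\tau\}$. Then
\[
\Gamma(G)=\int F\,d\mu_L-\int F\,d\mu_R=\int_{\mathbb R}\big[\mu_L(A_\tau)+\mu_R(B_\tau)-m\big]\,d\tau .
\]
The maximum of $\Gamma$ on the menu is the length of the set of those $\tau$ for which $A_\tau$ and $B_\tau$ both contain a mark. So (\ref{cut}) implies the hypothesis of Lemma~\ref{select}.
\end{proof}

For a part $G$ of a target function, $\mu_L$ will be $dG$ on the rising zone and $\mu_R$ will be $-dG$ on the falling zone. If $G(0)>0$ we add an atom of this mass to $\mu_L$ at $-1$, and if $G(1)>0$ we add one to $\mu_R$ at $2$. The intervals chosen for different parts are then disjoint, so their union represents the whole function. For a \emph{monotone} part, one of the two measures sits on a fixed mark. Condition (\ref{cut}) then only requires that each subset of the zone contain a mark with probability at least its $|dG|$-measure.

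We will use two elementary facts, for $0\leq X\leq\pi/2$. First, for a set $A\subseteq[0,\pi/2]$ of length $X$,
\begin{equation}
\int_A\sin2\varphi\,d\varphi\leq\sin X,
\label{e1}
\end{equation}
because the integral is largest for the interval centered at $\pi/4$. Second,
\begin{equation}
1-(1-2X/\pi)^2\geq\sin X.
\label{e2}
\end{equation}
Indeed, with $t=1-2X/\pi$ we have $1-\sin X=2\sin^2(\pi t/4)\geq t^2$, by concavity of the sine. From now on we write $r=|w|$, $r_0=|z|$, $U_0=U(r_0)$ and $V_0=V(r_0)$.

\subsection{The set $S_+$}

We construct the complement of $S_+$, whose target is $\cos^2\varphi$ with $\varphi=u+v$. As $r$ goes from $0$ to $1$, the angle $\varphi$ increases from $V_0$ to $U_0+\pi/4<3\pi/4$. We have $d\varphi=dU$ for $r\leq r_0$ and $d\varphi=dV$ for $r>r_0$. There are at most two parts, $\varphi\leq\pi/2$ and $\varphi>\pi/2$, and both are monotone.

Let $A$ be a subset of one of these zones, of $\varphi$-length $X$. By (\ref{e1}), its measure is at most $\sin X$. Let $\frac\pi4t_1$, $\frac\pi4t_2$ and $\frac\pi4t_3$ be the $\varphi$-lengths of its intersections with
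\[
\{r\leq r_0,\ U\leq\pi/4\},\qquad\{r\leq r_0,\ U>\pi/4\},\qquad\{r>r_0\}.
\]
Each $t_i$ is at most $1$, and moreover $t_2+t_3\leq1$. This is clear if $t_2=0$. Otherwise $U_0>\pi/4$, so on the last two sets $\varphi$ lies in $(\pi/4,\pi/2]$ or in $(\pi/2,3\pi/4)$, according to the zone.

The probability that $m_1,\dots,m_4$ all miss $A$ is thus at most
\[
(1-t_1)^2(1-t_2)(1-t_3)\leq(1-t_1)^2\Big(1-\frac{t_2+t_3}2\Big)^2\leq\Big(1-\frac{t_1+t_2+t_3}2\Big)^2 .
\]
The last expression is $(1-2X/\pi)^2$. By (\ref{e2}), $A$ contains a mark with probability at least $\sin X$, as required.

\subsection{The set $S_-$}

The target $\sin^2(u-v)$ vanishes at $r=\varepsilon r_0$ and at $r=r_0/\varepsilon$, and has at most three parts.

On $[0,\varepsilon r_0]$ it equals $\sin^2(V_0-U)$ and decreases. There $|dG|\leq dU$ and $U\leq\pi/4$, so the mark $m_1$, of density $4/\pi>1$, suffices. On $[r_0/\varepsilon,1]$, if this interval is not empty, the target equals $\sin^2(V-U_0)$ and increases. There $m_4$ suffices for the same reason.

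The remaining part is the bump. Put $\delta=U_0-V_0<\pi/2$ and $m=\sin^2\delta$. The bump equals $\sin^2\varphi$, where $\varphi=U-V_0$ rises from $0$ to $\delta$ on $[\varepsilon r_0,r_0]$, and $\varphi=U_0-V$ falls from $\delta$ for $r>r_0$. Both measures have density $\sin2\varphi$ with respect to $\varphi$-length, apart from a possible atom of $\mu_R$ at $2$.

Let $A$ be a subset of the rising zone, of $U$-length $X$. By (\ref{e1}), $\mu_L(A)\leq\sin X$. The marks $m_1$ and $m_3$ both miss $A$ with probability at most $(1-2X/\pi)^2$, so one of them lies in $A$ with probability at least $\sin X$. Since $\Xi\leq\mu_L(A)$, this proves (\ref{cut}) when $B$ contains the fixed mark $2$.

Otherwise, $B$ has $V$-length $Y\leq\min\{\delta,\pi/4\}$. It contains $m_4$ or $m_5$ with probability $1-(1-4Y/\pi)^2\geq\sin2Y$. By independence, it remains to show that
\begin{equation}
\Xi\leq\sin X\sin2Y.
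\label{goal}
\end{equation}

Suppose first that $\delta\leq\pi/4$. The density $\sin2\varphi$ is then increasing, so $\mu_L(A)\leq\sin^2\delta-\sin^2(\delta-X)$, and similarly for $B$. Hence
\begin{align*}
1+2\Xi&\leq\cos2(\delta-X)+\cos2(\delta-Y)-\cos2\delta\\
&\leq|e^{2iX}+e^{2iY}-1|=\sqrt{1+8\sin X\sin Y\cos(X-Y)}\\
&\leq1+2\sin X\sin2Y.
\end{align*}
After squaring, the last step follows from $\cos(X-Y)\leq\cos Y+2\sin X\sin Y\cos^2Y$, which holds because $2\cos^2Y\geq1$.

Suppose now that $\delta>\pi/4$. From $(m-\mu_L(A))(m-\mu_R(B))\geq0$ we get $\Xi\leq\mu_L(A)\mu_R(B)/m$. Let $Y'\leq\delta-\pi/4$ be the length of the subset of $B$ on which $\varphi>\pi/4$. Then $2m=1+\sin2(\delta-\pi/4)\geq1+\sin2Y'$. Bounding the measure of $B$ separately on the two sides of $\varphi=\pi/4$, we obtain
\begin{align*}
2\mu_R(B)&\leq\sin2(Y-Y')+\sin2Y'=\sin2Y\,(\cos2Y'+\tan Y\sin2Y')\\
&\leq\sin2Y\,(1+\sin2Y')\leq2m\sin2Y.
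\end{align*}
Together with $\mu_L(A)\leq\sin X$, this gives (\ref{goal}). Lemma~\ref{radial} is proved, and with it the Theorem.

\section{Concluding remarks}

The mechanism that \citet{AS} displayed in a single Bell-CHSH experiment accounts for all two-outcome measurements on a pair of qubits, with a supply of strings that does not depend on the state. The state enters only through the shared randomness and the local instructions. This does not conflict with Bell's theorem, since a string is a nonlocal resource, and it is not evidence that microscopic systems work in this way.

The number of strings is also a surprising measure of entanglement. It is $0$ for a product state and $1$ for a maximally entangled state, but at least $2$ for every pure state in between. The argument of Variant 5 shows where the discontinuity comes from. For $\varepsilon<1$, the ladder contracts the equator to a pole and must carry a nonzero winding number with it. For $\varepsilon=1$, the equator stays in place.

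Some questions remain. Alice's selection rules come from a separation argument, and we have not given them in closed form. We do not claim that the constants $17$ and $1/12$ are optimal, and measurements with more than two outcomes are not covered. Most importantly, we have answered Gisin's question about two boxes only for $\cos2\theta\leq1/12$. For the other partially entangled states, our results place the cost between $2$ and $17$.

\end{document}
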